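# Bohr–Sommerfeld Quantization for Guiding Center Orbits That Pass Through a Non-Adiabatic Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantization rule is proved for the guiding center in a uniform magnetic field of any strength and a potential with a power-law tail. Near each Landau level it gives all but finitely many eigenvalues, with their multiplicities, to all orders. When the tail changes sign, every drift orbit runs through the core of the potential, where no adiabatic approximation is available. The geometric phase is then supplemented by a unitary scattering matrix. The rule yields a logarithmic term in the eigenvalue count and a formula for the levels of an electric dipole.

## I. INTRODUCTION

A charged particle in a plane with a uniform magnetic field rotates about a guiding center. An electric potential $V$ makes this center drift along the level curves of $V$, and it also mixes the Landau levels. Using a coherent state path integral, Tochishita, Mizui and Kuratsuji [1] proposed that a closed drift orbit is quantized by

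$$\oint \tfrac i2(\xi^*d\xi-\xi\, d\xi^*)+\Gamma\in2\pi\mathbb Z. \tag{1}$$

Here $\xi=(X_1+iX_2)/\sqrt2$ is the guiding center and $\Gamma$ is a geometric phase due to the cyclotron motion. Their aim was to remove the adiabatic assumption of Entelis and Levit [2]. Their derivation is formal, and they evaluate it for central potentials in the lowest Landau level.

Other work follows two lines. The first assumes a small parameter, so that the data vary slowly along the whole orbit. It includes adiabatic expansions [3], rigorous reductions to one degree of freedom [4–6], and one-dimensional rules to all orders or with exponential accuracy [7,8]. The second keeps the field fixed and lets $V\sim r^{-\rho}v(\theta)$ at infinity. Raikov [9] found the leading term of the number of eigenvalues near a Landau level, and Ivrii [10] obtained remainder estimates. The eigenvalues lie at distances $C^\pm m^{-\rho/2}(1+o(1))$ from the level, also when $v$ changes sign; see [11]. A counting estimate, even with a bounded remainder, does not locate an eigenvalue within one level spacing.

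This note treats the second setting, with no assumption on the size of $V$ and with Coulomb singularities allowed. If $v$ has no zeros, we prove (1) to all orders. The main case is that of $2J>0$ zeros, as for a dipole or a quadrupole. The orbits then enter and leave the core along the nodal lines, and (1) must be replaced by

$$\det\big(1-D(\lambda)S(\lambda)\big)=0 .$$

Here $\lambda$ is the distance from the Landau level, $D$ contains the phases (1) of the $J$ outer arcs, and $S$ is a unitary matrix describing the core. The error is smaller than every power of $\lambda$. We know of no earlier result that locates these eigenvalues within a level spacing.

Several ideas are borrowed. Paul and Uribe [12] built approximate eigenfunctions by integrating coherent states along an orbit. Joining orbits by a scattering matrix is familiar for saddle points [13,14] and in quantum defect theory [15]. The construction of $S$ follows the pattern of scattering theory at radial points [16,17].

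## II. COHERENT STATE

We set $\hbar$, the mass and the cyclotron frequency equal to 1, so that the field strength is absorbed in $V$. Let

$$\Pi=-i\nabla+\tfrac12(-x_2,x_1),\qquad H_0=\tfrac12\Pi^2,\qquad H=H_0+V.$$

We assume that, for some $\rho,\delta>0$, the potential is real, belongs to $L^{1+\delta}_{\rm loc}$, and outside a disc is smooth with

$$V=r^{-\rho}v(\theta)+V_1,\qquad \partial^\alpha V_1=O(r^{-\rho-\delta-|\alpha|}). \tag{2}$$

The function $v$ is smooth and has $2J\ge0$ zeros, all simple.

The operator $H$ is defined as a form sum. We use three standard facts (cf. [18]): its essential spectrum consists of the Landau levels, $\Pi$ is $H$-bounded, and the compactly supported elements of ${\rm Dom}\,H$ form an operator core.

Fix a level $\Lambda=n+\frac12$. Let $P$ be the corresponding projection of $H_0$, let $Q=1-P$, and write $E=\Lambda+\lambda$ with $|\lambda|\le\lambda_0$ small.

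Split the position as $x=Y+\eta$, where $\eta=(\Pi_2,-\Pi_1)$. The guiding center $Y$ commutes with $\eta$, and

$$[Y_1,Y_2]=i,\qquad H_0=\tfrac12\eta^2,\qquad L=-i\partial_\theta=\tfrac12(\eta^2-Y^2).$$

Identify ${\rm Ran}\,P$ with $L^2(\mathbb R_p)$, so that $Y_2=p$ and $Y_1=i\partial_p$. The coherent state at the origin is $e(p)=e^{-p^2/2}$. We put $\ell(f)=(Pf)(0)$, so $\ell(e)=1$.

Inner products are antilinear in the first slot. Let $\|f\|_k=\|\langle x\rangle^kf\|$ be the norm of $L^2_k$, and let

$$\mathcal X=\bigcap_kL^2_k,\qquad \mathcal X_H=\{w\in{\rm Dom}\,H:\ w,\,Hw\in\mathcal X\}.$$

For $|z|\le\frac12$, the operators $P$ and $(H_0-\Lambda+z)^{-1}Q$, and $\Pi_j$ times either of them, are bounded on every $L^2_k$ by the Combes–Thomas estimate [19]. They also preserve the Schwartz space $\mathcal S$.

**The orbits.** Since $v$ and $v'$ never vanish together, $g=|\nabla V|\asymp r^{-\rho-1}$ for large $r$. Fix a large $r_0$. At a point $X$ with $r=|X|\ge r_0$, the drift direction is $t=(\partial_2V,-\partial_1V)/g$. We write $s$ for arc length along a level curve, a prime for $d/ds$, and $\kappa$ for the signed curvature.

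Suppose $J\geq1$. Number the zeros $\theta_1<\dots<\theta_{2J}$ so that $v$ increases at $\theta_1$. Put $r_\lambda=(c/|\lambda|)^{1/\rho}$ with $c$ small. By the implicit function theorem, the part of $\{V=\lambda\}$ in $r_0\le r\le r_\lambda$ consists of $2J$ *legs*

$$\theta=\theta_i(r,\lambda)=\theta_i+O(r^{-\delta}+|\lambda|r^\rho),\qquad \partial_\lambda^k\theta_i(r,\lambda)=O(r^{k\rho}). \tag{3}$$

Leg $2j-1$ is outgoing channel $j$, and leg $2j$ is incoming channel $j$. We set $\varepsilon_i=1$ on outgoing legs and $\varepsilon_i=-1$ on incoming legs. At $\lambda=0$ the legs extend to infinity.

For $\lambda\neq0$, the rest of the level set lies in $r\asymp r_\lambda$. After scaling, it is a small perturbation of a regular level curve of $r^{-\rho}v$. Hence the legs join into $J$ arcs $\gamma_j(\lambda)$. The arc $\gamma_j$ runs from outgoing channel $j$ to incoming channel $\pi(j)$, where

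$$\pi(j)=j\quad(\lambda>0),\qquad \pi(j)=j-1 \bmod J\quad(\lambda<0).$$

If $J=0$, there is one closed curve $\gamma_1(\lambda)$ when $\lambda v>0$, and none otherwise. On each $\gamma_j$ we mark a point with $r\asymp r_\lambda$, not on a leg.

**The moving frame.** Let $R_X$ be the rotation taking the first axis to $t$, and define

$$(U_Xf)(x)=e^{i(X_2x_1-X_1x_2)/2}f\big(R_X^{-1}(x-X)\big).$$

This unitary operator commutes with $H_0$, and $U_Xe$ is the coherent state at $X$. Differentiation along a level curve gives

$$U_X^{-1}U_X'=-iY_2+\tfrac i2X\wedge t-i\kappa L. \tag{4}$$

## III. COHERENT STATE INTEGRAL ALONG AN ORBIT

We denote the position in the moving frame by $y$. Let $\zeta$ be a smooth cutoff supported in $|y|<1$ and equal to 1 for $|y|\le\frac12$. Put

$$\tilde V_X(y)=gy_2+\zeta(2y/r)\big[V(X+R_Xy)-V(X)-gy_2\big],\qquad \mathcal L_X=H_0-\Lambda+\tilde V_X .$$

On functions supported in $|y|\le r/4$ we have

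$$U_X^{-1}(H-E)U_X=\mathcal L_X+V(X)-\lambda .$$

Moreover, $|\tilde V_X|\le Cg|y|$ and $|\tilde V_X-gy_2|\le Cg|y|^2/r$.

**Lemma 1.** *Let $\mathcal L_0=(H_0-\Lambda)Q+y_2P$. There is a linear operator $G$, continuous on $\mathcal S$, such that*

$$f=\mathcal L_0Gf+\ell(f)e,\qquad \|Gf\|_k+\|\Pi Gf\|_k+|\ell(f)|\le C_k\|f\|_{k+1}\quad(k\ge0).$$

*Proof.* Set

$$f_P=\frac{Pf-\ell(f)e}{p},\qquad Gf=f_P+(H_0-\Lambda)^{-1}Q(f-\eta_2f_P).$$

The identity follows from $y_2=Y_2+\eta_2$ and $P\eta_2P=0$. Since $\eta$ changes the Landau index by one, $\|f\|_k$ is equivalent on ${\rm Ran}\,P$ to $\|\langle p\rangle^kf\|+\|\partial_p^kf\|$. By Hardy's inequality, division by $p$ of a function vanishing at 0 costs one order in these norms. ∎

Define

$$M=Q+g^{-1}P,\qquad B=-\big[\tilde V_XQ+(g^{-1}\tilde V_X-y_2)P\big]G.$$

Lemma 1 gives $f=\mathcal L_XMGf+\ell(f)e+Bf$. Iterating, with $f_N=\sum_{j<N}B^jf$, we get

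$$f=\mathcal L_XMGf_N+\ell(f_N)e+B^Nf,\qquad \|Bf\|_k\le C_kr^{-1}\|f\|_{k+3}. \tag{5}$$

A *symbol of order $m$* is a function of $X$ whose derivatives $\partial_X^\alpha$ are $O(r^{m-|\alpha|})$. For $\mathcal S$-valued functions this is required in every seminorm.

**Lemma 2.** *There are a complex symbol $\beta$ of order $-1$ and an $\mathcal S$-valued symbol $\chi$, with $g\chi=e+O(1/r)$, such that*

$$\mathcal L_X\chi=(Y_2+\kappa L-\beta)e$$

*modulo a symbol of order $-\infty$. Modulo a symbol of order $-2$,*

$$\beta=\Lambda\kappa-\frac{\Lambda\,\Delta V}{2g}+\frac g2-\frac{ig'}{2g}. \tag{6}$$

*Proof.* Apply (5) to $f=(Y_2+\kappa L)e$. By (2) and Taylor's formula, $B$ lowers the order of an $\mathcal S$-valued symbol by one. Borel's lemma gives asymptotic sums

$$\beta\sim\sum_j\ell(B^jf),\qquad \chi\sim M\sum_jGB^jf,$$

and these satisfy the stated equation. Since $G(Y_2e)=e-(H_0-\Lambda)^{-1}\eta_2e$, we have $g\chi=e+O(1/r)$.

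To prove (6), first note that $\ell(f)=\kappa\Lambda-\frac\kappa2\ell(Y_1^2e)$. Let $V_{jk}$ be the Hessian in the moving frame. Modulo order $-2$,

$$\ell(Bf)=g\,\ell\big(\eta_2(H_0-\Lambda)^{-1}\eta_2e\big)-\frac1{2g}\sum_{j,k}V_{jk}\,\ell(y_jy_ke).$$

The first term equals $g\big(\frac{n+1}2-\frac n2\big)=\frac g2$. The sum equals $V_{11}\ell(Y_1^2e)+iV_{12}+\Lambda\Delta V$. Finally, $V_{11}=-\kappa g$ and $V_{12}=g'$, so the terms containing $Y_1^2$ cancel. ∎

The symbol $\beta$ does not depend on $\lambda$, and (5) computes it to any order. The term $g/2$ is the first effect of Landau level mixing.

**Wave packets.** Along a curve in $\{V=\lambda\}$, solve

$$a'=i\big(-\tfrac12X\wedge t+\beta\big)a.$$

The integral $\int r^{-2}ds$ is bounded uniformly in $\lambda$. By (6) we can therefore normalize $a$ so that $|a|^2\asymp g$. At $\lambda=0$, the ratio $|a|^2/g$ has a positive limit along each leg.

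Let $\zeta_X(y)=\zeta(y/c_0r)$. We take $c_0$ so small that a level set meets the disc of radius $5c_0r$ about any of its points in one nearly straight piece. Put

$$\Xi(s)=a\,U_X(\zeta_Xe),\qquad \Phi(s)=a\,U_X(\zeta_X\chi).$$

Then $\|\Xi\|\asymp g^{1/2}$ and $\|\Phi\|\asymp g^{-1/2}$. Equation (4) and Lemma 2 give

$$(H-E)\Phi=i\,\Xi'+\mathcal R,\qquad \mathcal R=O(r^{-\infty})\ \text{ in }\mathcal X. \tag{7}$$

Thus $\int\Phi\,ds$ solves the Schrödinger equation, up to rapidly decreasing errors and terms at the ends of the curve.

If the integral covers the part of the curve within $3c_0r$ of $X(s)$, then

$$\Big\langle\Xi(s),\int\Phi\,ds\Big\rangle=(2\pi+o(1))\frac{|a(s)|^2}{g}\qquad(r\to\infty). \tag{8}$$

Indeed, (4) and $\kappa,\beta=O(1/r)$ show that, for fixed $\tau$,

$$g|a|^{-2}\langle\Xi(s),\Phi(s+\tau)\rangle\to\langle e,e^{-i\tau Y_2}e\rangle .$$

The left side is uniformly $O(\langle\tau\rangle^{-2})$, because the packets are Schwartz functions centered a distance $\asymp|\tau|$ apart. The right side has integral $2\pi|e(0)|^2=2\pi$.

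**Control of all solutions.** We call $u\in L^2_{-k_0}$ a *weak solution* of $(H-E)u=f\in\mathcal X$ if the equation holds when tested against $\mathcal X_H$. For such $u$ and all $k',N$, (7) gives

$$|\langle\Xi,u\rangle'|\le C\big(r^{(\rho+1)/2-k'}\|f\|_{k'}+r^{-N}\|u\|_{-k_0}\big). \tag{9}$$

For $\lambda\ne0$, let $F(u)$ be the vector of values of $\langle\Xi,u\rangle$ at the marked points. For $\lambda=0$, let $F_i(u)$ be the limit of $\langle\Xi,u\rangle$ along leg $i$, which exists by (9).

**Lemma 3.** *Given $k,k_0\geq0$, there are $k',\mu,C$ such that every weak solution with $0<|\lambda|\le\lambda_0$ satisfies*

$$\|u\|_k\le C\big(\|f\|_{k'}+\|u\|_{-k_0}+|\lambda|^{-\mu}|F(u)|\big). \tag{10}$$

*If $\lambda=0$ and $F(u)=0$, the same holds without the last term.*

*Proof.* It suffices to bound $|\langle h,u\rangle|$ by $r^{-k-2}$ times the right side, where $h$ has norm 1 and is supported in the unit disc about a distant point $X$. We identify functions with their images in the moving frame. Put $z=V(X)-\lambda$.

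Suppose first that $|z|\ge gr^{1/6}$. The operator $A=(H_0-\Lambda+z)^{-1}$ has norm $O(1/|z|)$ on each $L^2_j$. Set

$$\varphi=A\sum_{j<N}(-\tilde V_XA)^jh .$$

Then $(\mathcal L_X+z)\varphi=h+O(r^{-N/6})$, and all weighted norms of $\varphi$ and $\Pi\varphi$ are $O(r^{\rho+1})$. Multiplying $\varphi$ by $\zeta_X$ adds an error $O(r^{-\infty})$. Testing the equation against $\zeta_X\varphi$ gives the bound, once $N$ and $k'$ are large.

Suppose next that $|z|<gr^{1/6}$. Following the gradient, we find a point $\hat X$ with $V(\hat X)=\lambda$ and $|X-\hat X|\le Cr^{1/6}$. In the frame at $\hat X$ we have $\|h\|_j\le Cr^{j/6}$, so (5) gives

$$\|B^Nh\|_j\le Cr^{j/6-N/2}.$$

The $j$-th weighted norms of $\varphi=MGh_N$ and $\Pi\varphi$ are $O(r^{\rho+1+(j+1)/6})$. Cutting off at $|y|\asymp r$ therefore again costs $O(r^{-\infty})$. Testing against $\zeta_{\hat X}\varphi$ and using (5), we obtain

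$$|\langle h,u\rangle|\le Cr^{\rho+2}\big(r^{-k'}\|f\|_{k'}+|\langle\Xi(\hat X),u\rangle|\big)+Cr^{k_0-N/2}\|u\|_{-k_0}.$$

Now integrate (9) from $\hat X$ to the marked point, or to infinity if $\lambda=0$. The radius stays above a constant times $r$ on this path, and $r\le Cr_\lambda$ if $\lambda\neq0$. Large $N$, $k'$ and $\mu$ give the bound. ∎

An eigenfunction at $\Lambda$ itself has $F(u)=0$, since $\|\Xi\|\to0$. By Lemma 3 it belongs to $\mathcal X$ and satisfies $\|u\|_1\le C\|u\|$. Since $\Pi$ is $H$-bounded, Rellich's theorem shows that the projection $K$ onto these eigenfunctions has finite rank.

From now on we replace $H$ by $H+K$. This removes the eigenvalue $\Lambda$ and changes no other eigenvalue near it. Equation (7) remains valid because $K\Phi=O(r^{-\infty})$. Estimate (10) remains valid because $Ku$ can be moved to the right side.

After decreasing $\lambda_0$, there are fixed $k'$ and $\mu$ such that, for $u\in{\rm Dom}\,H$ with $(H-E)u=f\in\mathcal X$,

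$$\|u\|\le C\big(\|f\|_{k'}+|\lambda|^{-\mu}|F(u)|\big). \tag{11}$$

The last term is omitted at $\lambda=0$. If (11) failed, there would be a sequence of unit vectors, with $\lambda\to0$, for which the bracket tends to zero. By (10) with $k=1$ and Rellich's theorem, a subsequence would converge to an eigenfunction at $\Lambda$, and there is none.

## IV. SEMICLASSICAL QUANTIZATION FORMULA

**Waves in the channels.** Assume $J\ge1$ for now. On each leg start with $a=1$ at $r=r_0$. Let $\psi_i=\int\Phi\,ds$, taken between the circle $r=r_0$ and the marked point, or infinity if $\lambda=0$. Let $\Xi_i^*$ be the packet at the marked point. By (7),

$$(H-E)\psi_i=\sigma_i+i\varepsilon_i\Xi_i^*,\qquad \sigma_i=-i\varepsilon_i\Xi|_{r=r_0}+\int\mathcal R\,ds. \tag{12}$$

At $\lambda=0$ the equation holds weakly, without $\Xi_i^*$. The functions $\psi_i$ are bounded in a fixed space $L^2_{-k}$.

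By (3), each $\lambda$-derivative at fixed $r\le r_\lambda$ costs only a power of $r$. The region $r>r_\lambda$ contributes $O(\lambda^\infty)$ to $\sigma_i$ and to pairings of $\psi_i$ with $\mathcal X$. Hence $\sigma_i$ has an asymptotic expansion in integer powers of $\lambda$ in the space $\mathcal X$, with the same coefficients for both signs of $\lambda$. The numbers $\langle\sigma_i,\psi_i\rangle$ have such expansions as well.

At $\lambda=0$, test a weak solution against a truncation of $\psi_i$ and let the truncation go to infinity. This gives

$$\langle\sigma_i,u\rangle-\langle\psi_i,f\rangle=i\varepsilon_iF_i(u). \tag{13}$$

Taking $u=\psi_i$ and using (8), we see that

$$n_i(\lambda)=2\varepsilon_i\,{\rm Im}\langle\sigma_i,\psi_i\rangle$$

is positive at $\lambda=0$, and hence for small $\lambda$. We divide $a$ by $\sqrt{n_i(\lambda)}$, which preserves the expansions. At $\lambda=0$ we then have $F_i(\psi_k)=\delta_{ik}$.

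For $u=w+\sum c_i\psi_i$ with $w\in\mathcal X_H$, write $\sigma(u)=(H-E)w+\sum c_i\sigma_i$. Two such functions, with bounded $w$ and $c$, obey

$$\langle\sigma(u),\tilde u\rangle-\langle u,\sigma(\tilde u)\rangle=i\sum_i\varepsilon_i\bar c_i\tilde c_i+O(\lambda^\infty), \tag{14}$$

with no error at $\lambda=0$. The diagonal terms are fixed by our normalization. In the off-diagonal terms the contributions of $K$ cancel by symmetry, and the remaining supports meet only where $r\gtrsim r_\lambda$. The terms containing $w$ or $\tilde w$ cancel by (12), up to $O(\lambda^\infty)$.

**Lemma 4.** *There are a smooth family of unitary $J\times J$ matrices $S(\lambda)$ and a smooth family of linear maps $w(\lambda):\mathbb C^J\to\mathcal X_H$, defined for $|\lambda|\le\lambda_0$, such that*

$$\Psi b=w(\lambda)b+\sum_jb_j\psi_{2j}+\sum_j(S(\lambda)b)_j\psi_{2j-1}$$

*satisfies $\sigma(\Psi b)=O(\lambda^\infty)|b|$ in $\mathcal X$.*

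*Proof.* We show that, at $\lambda=0$, the map

$$\mathcal T(w,c)=(H-\Lambda)w+\sum_jc_j\sigma_{2j-1}$$

is a bijection from $\mathcal X_H\oplus\mathbb C^J$ onto $\mathcal X$.

If $\mathcal T(w,c)=0$, then (14) gives $c=0$, and (11) gives $w=0$.

By (10) and (11), $H-\Lambda$ has closed range in $\mathcal X$. The range of $\mathcal T$ adds a finite-dimensional space to it, so it is also closed.

Suppose $u\in\bigcup_kL^2_{-k}$, the dual of $\mathcal X$, annihilates this range. Then $u$ is a weak solution with $f=0$, and (13) shows that $F_i(u)=0$ on the outgoing legs. The function $w=u-\sum F_i(u)\psi_i$ is a weak solution with right side in $\mathcal X$ and with $F(w)=0$. Lemma 3 gives $w\in\mathcal X$, and hence $w\in\mathcal X_H$, because $\mathcal X_H$ is an operator core. Now (14) gives $\sum\varepsilon_i|F_i(u)|^2=0$, so the incoming amplitudes also vanish. Thus $u=w$, and (11) gives $u=0$. By the Hahn–Banach theorem, $\mathcal T$ is onto.

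We can now solve $\sigma(\Psi b)=0$ in powers of $\lambda$, inverting $\mathcal T$ at each order. Borel's lemma gives smooth $w$ and $S$. By (14), $S^*S=1+O(\lambda^\infty)$. Replacing $S$ by $S(S^*S)^{-1/2}$ makes it unitary without changing its Taylor series. ∎

**Propagation along the arcs.** For any $J$, define

$$W_j(\lambda)=-\tfrac12\int_{\gamma_j(\lambda)}X\wedge dX+\Gamma_j(\lambda),\qquad \Gamma_j(\lambda)={\rm Re}\int_{\gamma_j(\lambda)}\beta\,ds. \tag{15}$$

The first term is the action in (1). Let $D(\lambda)$ be the matrix with entries $D_{\pi(j),j}=e^{iW_j}$ and zeros elsewhere.

Continuing the outgoing packet $j$ along $\gamma_j$ gives $\tau_j$ times the incoming packet $\pi(j)$. Here $\tau_j$ is bounded and $\arg\tau_j=W_j$. The function $u=\psi_{2j-1}+\tau_j\psi_{2\pi(j)}$ lies in ${\rm Dom}\,H$, and by (12) it satisfies $(H-E)u=\sigma(u)$ exactly. The symmetry of $H$ and (14) give $|\tau_j|=1+O(\lambda^\infty)$. With $\mathcal U=DS$, we conclude that

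$$(H-E)\Psi b=i\sum_j\big((\mathcal U-1)b\big)_j\,\Xi^*_{2j}+O(\lambda^\infty)|b|. \tag{16}$$

We take the incoming packets $\Xi_{2j}^*$ in the definition of $F$. We also have

$$c|b|\le\|\Psi b\|\le C|\lambda|^{-\mu}|b| \tag{17}$$

for some $\mu$. For the lower bound, pair $\Psi b$ with the packet at $r=r_\lambda/2$ on each incoming leg and use (8).

If $J=0$, put $S=1$ and $\mathcal U=D=e^{iW_1}$. Let $\Psi b=b\int\Phi\,ds$ over one turn from the marked point. After one turn, $a$ is multiplied by a factor $\tau$ with argument $W_1$.

To estimate $|\tau|$, consider the left side of (8), which is $\asymp1$. Its derivative in $s$ is $O(\lambda^\infty)$: use (7), move $H-E$ onto the integral, and note that the end terms are supported away from $\Phi(s)$. One turn multiplies this quantity by $|\tau|^2$, so $|\tau|=1+O(\lambda^\infty)$. Thus (16) and (17) hold here too, with a single channel.

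**Theorem.** *Assume (2), and fix any Landau level $\Lambda$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the roots in $(0,\lambda_0)$ of*

$$\boxed{\ \det\big(1-D(\lambda)S(\lambda)\big)=0\ } \tag{18}$$

*counted with multiplicity $\dim\ker(1-DS)$. Let $E_1\ge E_2\ge\cdots$ be the eigenvalues of $H$ in $(\Lambda,\Lambda+\lambda_0)$, counted with multiplicity. There is an integer $m_0$ such that*

$$E_{m+m_0}=\Lambda+\lambda_m+O(m^{-N})\qquad\text{for every }N .$$

*The corresponding statement holds below $\Lambda$, with the same smooth family $S$. If $J=0$, the rule is $W_1(\lambda)\in2\pi\mathbb Z$ on the side $\lambda v>0$, and eigenvalues do not accumulate at $\Lambda$ from the other side.*

*Proof.* The last assertion follows from (11), since there is no orbit and $F$ is absent. For the rest, let $J_*=\max(J,1)$. In this proof "eigenvalue" means $E-\Lambda$.

*The roots.* Changing $\lambda$ displaces $\gamma_j$ normally at the rate $1/g$. Therefore

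$$\frac{dW_j}{d\lambda}=\int_{\gamma_j}\frac{ds}g+O(|\lambda|^{-1})\asymp T,\qquad T=|\lambda|^{-1-2/\rho}.$$

It follows that $-i\,\mathcal U^{-1}d\mathcal U/d\lambda$ lies between $cT$ and $CT$. By first order perturbation theory [20], the eigenphases of $\mathcal U$ increase at rates $\asymp T$. Hence $|\lambda_m|\asymp m^{-\rho/2}$, and an interval of length $c/T$ contains at most $J_*$ roots.

Fix a small $\lambda$ and put $\iota=|\lambda|^N$ with $N$ large. The exponent $\mu$ may increase from line to line, but it does not depend on $N$.

*Roots give eigenvalues.* Suppose there are $l$ roots within $\iota$ of $\lambda$. Then $|(\mathcal U(\lambda)-1)b|\le CT\iota|b|$ on an $l$-dimensional space. By (16) and (17), $\|(H-E)u\|\le CT\iota\|u\|$ on its $l$-dimensional image under $\Psi$. The spectral theorem gives at least $l$ eigenvalues within $CT\iota$ of $\lambda$.

*Eigenvalues give roots.* Take $l\le J_*+1$ orthonormal eigenfunctions with eigenvalues within $\iota$ of $\lambda$. By (10), each has $k'$-th weighted norm at most $C|\lambda|^{-\mu}$. For $u$ in their span, $f=(H-E)u$ therefore satisfies

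$$\|f\|_{k'}\le C\iota|\lambda|^{-\mu}\|u\|.$$

For large $N$, (11) now gives $|F(u)|\ge c|\lambda|^\mu\|u\|$. Thus $F$ is injective on the span, and $l\le J_*$.

Insert (16) and (17) in $\langle(H-E)\Psi b,u\rangle=\langle\Psi b,f\rangle$. Since $b$ is arbitrary,

$$|(\mathcal U^*-1)F(u)|\le C\iota|\lambda|^{-\mu}|F(u)|.$$

So $\mathcal U(\lambda)$ has at least $l$ eigenphases within $C\iota|\lambda|^{-\mu}$ of $2\pi\mathbb Z$. There are then at least $l$ roots within that distance of $\lambda$.

*Matching.* We have shown the following for large $N$ and small $\lambda$. Each of the two sets has at most $J_*$ points within $|\lambda|^N$ of $\lambda$. The other set has at least as many points within $|\lambda|^{N-\mu}$.

About a point $\lambda$ of either set, consider the radii $|\lambda|^{N+j(\mu+1)}$ for $0\le j\le2J_*$. One of the $2J_*$ shells between consecutive radii is empty. The cluster inside that shell contains equally many roots and eigenvalues. Its distance from all other points is much larger than its diameter, so any two such clusters are nested or disjoint.

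Matching the points in order within the maximal clusters gives

$$|E_{m+m_0}-\Lambda-\lambda_m|\le C|\lambda_m|^N$$

for large $m$. The shift $m_0$ cannot depend on $N$, because any $J_*+1$ consecutive roots span a distance of at least $c/T$. ∎

## V. SIMPLE EXAMPLES

**The explicit rule.** Define $W_j^0$ and $D^0$ as above, with $\Gamma_j$ replaced by

$$\Gamma_j^0=\int_{\gamma_j}\Big(\Lambda\kappa-\frac{\Lambda\,\Delta V}{2g}+\frac g2\Big)ds .$$

By (6), the omitted integrand is a symbol of order $-2$. Its integral over $r>r_\lambda$ is $O(|\lambda|^{1/\rho})$. By (3), its value on a leg differs from its value at $\lambda=0$ by $O(|\lambda|r^{\rho-2})$.

Thus $W_j-W_j^0$ is a sum of two constants, one for each leg, up to an error

$$O(\epsilon),\qquad \epsilon=|\lambda|^{1/\rho}+|\lambda|\log(1/|\lambda|).$$

Absorb these constants in $S(0)$ and call the result $S_0$. The eigenphases change by $O(\epsilon)$. The equation

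$$\det\big(1-D^0(\lambda)S_0\big)=0 \tag{19}$$

therefore gives every eigenvalue near $\Lambda$ up to $O(\epsilon/T)$, a vanishing fraction of the mean spacing. One constant matrix serves both sides of the Landau level.

**The counting function.** Let $N_\pm(\lambda)$ count the eigenvalues with $\lambda<\pm(E-\Lambda)<\lambda_0$. Since the eigenphases are monotone,

$$2\pi N_\pm(\lambda)=\mp\sum_jW_j(\pm\lambda)+O(1).$$

The actions add up to the area of $\{\pm V>\lambda\}$, up to sign and $O(1)$. The integrals of $\kappa$ and $g$ are bounded, and so is the integral of $\Delta V/g$ over $r>r_\lambda$. On leg $i$, writing $v',v''$ for angular derivatives,

$$\frac{\Delta V}{g}\,ds=\Big(\frac{v''(\theta_i)}{|v'(\theta_i)|}+O(r^{-\delta}+\lambda r^\rho)\Big)\frac{dr}r .$$

Integrating up to $r_\lambda$, we obtain

$$N_\pm(\lambda)=\frac{{\rm Area}\{\pm V>\lambda\}}{2\pi}\pm\frac{\Lambda}{4\pi\rho}\Big(\sum_{i=1}^{2J}\frac{v''(\theta_i)}{|v'(\theta_i)|}\Big)\log\frac1\lambda+O(1). \tag{20}$$

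For $v=\cos\theta+\frac12$ the sum equals $2/\sqrt3$. In general, then, the area term alone has an error of exactly logarithmic order.

**The electric dipole.** Take

$$V=\frac Z{|x-(h,0)|}-\frac Z{|x+(h,0)|},\qquad d=2Zh>0 .$$

Here $\rho=2$ and $J=1$. Since $V$ is odd in $x_1$,

$$V=\frac{d\cos\theta}{r^2}\Big(1+\frac{h^2(5\cos^2\theta-3)}{2r^2}+O(r^{-4})\Big).$$

For $\lambda>0$ the arc is

$$r^2=\frac{d\cos\theta}\lambda+\frac{h^2}2(5\cos^2\theta-3)+O(r^{-2}),\qquad |\theta|\le\frac\pi2-O(\lambda).$$

Using $ds/g=r\,d\theta/|\partial_rV|$ and dominated convergence, we find

$$\tfrac12\int X\wedge dX=\frac d\lambda-\frac{\pi h^2}8+o(1),\qquad \int\kappa\,ds\to2\pi,\qquad \int\frac{\Delta V}g\,ds\to\frac{3\pi}2 .$$

For $\lambda<0$ the arc is the mirror image, and these three quantities change sign. The integral of $g/2$ has the same limit on both sides. Let $\phi_n$ be the sum of this limit and $\arg S_0$. Then (19) says that the levels on the side $\pm(E-\Lambda)>0$ satisfy

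$$\frac d{|E-\Lambda|}=2\pi\Big(m+\frac12\Big)+\frac\pi8\,(h^2-6n-3)\pm\phi_n+o(1), \tag{21}$$

with exactly one level for each large integer $m$. This holds for every $Z$, $h$ and $n$. A single phase contains the whole effect of the two Coulomb centers on both series.

**Dependence on the core.** Suppose $J\ge1$ and that $\Lambda$ is not an eigenvalue of the original $H$. Add to $V$ a term $\alpha q$, with $q$ real, bounded and supported in $r<r_0/2$. This leaves every $W_j$ unchanged.

For small $\alpha$, the map $\mathcal T+\alpha q$ is inverted by a Neumann series in $L^2({\rm supp}\,q)$. The solutions $\Psi b$ at $\lambda=0$ therefore depend continuously on $\alpha$ on that set. Let $u_1,\dots,u_J$ be the unperturbed solutions for the standard basis vectors $b$. Applying (14) to an unperturbed and a perturbed solution gives

$$\big(S(0)^*S_\alpha(0)\big)_{jk}=\delta_{jk}-i\alpha\langle u_j,qu_k\rangle+o(\alpha).$$

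The $u_j$ span the polynomially bounded solutions, a space that does not depend on $r_0$. Taking $r_0$ large, we can choose $q\geq0$ so that this first order term is positive definite. The levels then shift by a fixed fraction of their mean spacing, however close they are to $\Lambda$. No rule built only from the potential outside the core can replace (18).

## VI. FINAL REMARKS

The rule (1) holds to all orders when the drift orbits stay far from the core. When they return to it, the correct rule is (18), and it requires neither a strong field nor a weak or smooth core. The phases $W_j$ follow from the local recursion (5). The matrix $S$ is determined by an exact scattering problem at the Landau energy and is not expected to have a closed form in general.

Three questions are left open. (i) The constants depend on the Landau index, and a version uniform in $n$ would need further estimates. (ii) The integer $m_0$ is not determined here; a Levinson-type theorem might fix it. (iii) Multiple zeros of $v$ are excluded, because the drift speed is then no longer comparable to $r^{-\rho-1}$ in all directions.
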